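\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}

\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\bigskip}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\tbar}{\bar{t}}

\begin{document}

\title{Optimal Strategyproof Location on a Tree\\ for the mini-Sum-of-Squares Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the placement of a facility on a tree when $n$ strategic agents report their locations and the goal is to minimize the sum of their squared distances from the facility (the \emph{miniSOS} objective).
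Feldman and Wilf gave a randomized \emph{strategyproof} (SP) mechanism with approximation ratio $1.83$, proved a lower bound of $1.5$, and left the gap open.
We close it by giving a randomized SP mechanism with ratio $1.5$ on every tree.
In fact, we determine the optimal ratio exactly, for every tree and every $n\ge2$.
It is $\frac32$ if $n$ is even and $\frac32-\frac{1}{2(n^2-1)}$ if $n$ is odd, and a single mechanism attains it in all cases.
For odd $n$, both the upper bound and the lower bound are new even on the line.
Thus, in contrast with the minimax objective, no tree is harder for miniSOS than a line segment.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A planner wishes to build one facility on a network. Each user would like it to be close to her own location, and only she knows where that is.
If the planner simply optimizes against the reported locations, a user can often draw the facility toward herself by exaggerating.
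When payments are unavailable, the planner can prevent this by committing to a \emph{strategyproof} (SP) mechanism, under which a false report never helps.
The question is then how much efficiency this commitment costs.

Deterministic SP mechanisms were characterized by Moulin~\cite{Moulin} on the line and by Schummer and Vohra~\cite{SV} on networks.
Procaccia and Tennenholtz~\cite{PT} proposed to measure SP mechanisms by their worst-case approximation ratio, and showed that the answer depends on the objective.
For the sum of distances, the median is both SP and optimal, on the line and on trees.
For the maximum distance (\emph{minimax}) on the line, the best ratio is $2$ for deterministic mechanisms and $1.5$ for randomized ones~\cite{PT}.
Alon \emph{et al.}~\cite{AFPT} showed that this advantage of randomization essentially disappears on trees, where the minimax ratio is at least $2-o(1)$ as the number of agents grows.

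Feldman and Wilf~\cite{FW} introduced into this line of work the sum of squared distances (\emph{miniSOS}), an objective that Holzman~\cite{Holzman} had justified axiomatically.
They proved that the best deterministic ratio is $2$, on lines and on trees.
On the line, they obtained ratio $1.5$ by mixing the average location with a random dictator, and proved a matching lower bound using profiles with an even number of agents.
Their main approximation result is a randomized SP mechanism with ratio $1.83$ on trees, and they posed the gap between $1.5$ and $1.83$ as an open problem.

Later work considered the $L_p$ norm of the distances. See Feigenbaum, Sethuraman and Ye~\cite{FSY} for the line, and Chan, Lin and Wang~\cite{CLW} and Hastings~\cite{Hastings} for higher dimensions.
To our knowledge, the two bounds of~\cite{FW} for trees have not been improved.

\subsection{Our contribution}

We determine the optimal ratio. For $n\ge2$, let
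\[
\alpha_n=
\begin{cases}
\dfrac32 & \text{if $n$ is even,}\\[8pt]
\dfrac32-\dfrac{1}{2(n^2-1)} & \text{if $n$ is odd.}
\end{cases}
\]

\begin{theorem}
\label{thm:main}
Let $n\ge 2$ and let $G$ be a tree with at least one edge. The smallest approximation ratio that a randomized SP mechanism for $n$ agents on $G$ can achieve for the miniSOS objective is exactly $\alpha_n$.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:sp}, \ref{thm:lower} and~\ref{thm:upper} below.

\paragraph{Mechanism (Section~\ref{sec:mechanism}).}
We use the scheme that underlies the \emph{parameterized boomerang} mechanisms of~\cite{FW}: with probability $\frac12$ draw the facility from a lottery, and with probability $\frac12$ place it at the average location of that lottery.
The $1.83$-approximation of~\cite{FW} takes as its lottery the projection of a uniformly random agent onto a central path.
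We use almost the same path, but a different lottery. We double the weight of every agent, and then remove weight $\frac12$ from each end of the path.
A separate rule applies when the agents split into three branches of exactly equal size.

\paragraph{Approximation.}
\emph{Line networks} (Section~\ref{sec:line}).
We prove the lower bound $\alpha_n$ on a bounded segment, and hence on every tree.
For even $n$ on the real line, this bound is due to~\cite{FW}, whose argument translates a profile of two equal groups.
For odd $n$ the groups are unequal, and we average over both translations and rescalings.
This averaging plays the role of the shift and scale invariance that is assumed in the two-agent lower bound of~\cite{FSY}.

\emph{Tree networks} (Section~\ref{sec:tree}).
We prove that our mechanism has ratio $\alpha_n$ on every tree.
One step, which slides agents along the central path and appeals to convexity, is adapted from~\cite{FW}.
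The remaining steps optimize each agent's distance from the path separately, and reduce the theorem to elementary inequalities in a few variables.

\subsection{Open Problems}

Our mechanism relies on the fact that every edge separates the network, so it does not apply to cycles or to general networks.
It would be interesting to find the optimal miniSOS ratio there.
On trees, one may ask whether the sum of $p$-th powers of the distances also has the same optimal ratio as on the line.
Finally, the problem of characterizing all randomized SP mechanisms on a tree, raised in~\cite{FW}, is not addressed here.

\section{Model and Preliminaries}
\label{sec:model}

We work in the model of~\cite{SV,FW}. A \emph{tree} $G$ consists of finitely many edges of positive finite length, and contains no cycle.
Agents and the facility may be at any point of $G$, including the interior of an edge.
We write $d$ for the path distance and $|e|$ for the length of an edge $e$.
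All of our arguments also apply to the real line.

A \emph{location profile} is a vector $\bx=(x_1,\dots,x_n)\in G^n$. A \emph{randomized mechanism} $f$ assigns to each profile a probability distribution $f(\bx)$ over $G$.
It is SP if, for every profile $\bx$, agent $i$ and report $x_i'\in G$,
\[
\E_{y\sim f(\bx)}\,d(x_i,y)\le \E_{y\sim f(x_i',\bx_{-i})}\,d(x_i,y).
\]
The \emph{social cost} of a point $y$ is $sc(y,\bx)=\sum_i d(x_i,y)^2$.
The mechanism has \emph{approximation ratio} at most $\alpha$ if $\E_{y\sim f(\bx)}\,sc(y,\bx)\le\alpha\, sc(z,\bx)$ for all $\bx\in G^n$ and $z\in G$.

We subdivide edges freely, so that any finitely many points under discussion, and in particular the agents' locations, are vertices.
Deleting the interior of an edge $e$ leaves two components, the \emph{sides} of $e$.
If $Y$ has a finitely supported distribution $\nu$, and $S_e$ is the side of $e$ that does not contain a given vertex $x$, then
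\begin{equation}
\label{eq:cut}
\E\, d(x,Y)=\sum_e |e|\,\nu(S_e).
\end{equation}

\begin{definition}
The \emph{average location} $\avg(\nu)$ of a finitely supported distribution $\nu$ is the point $y\in G$ that minimizes $\E_{Y\sim\nu}\,d(y,Y)^2$.
\end{definition}

The next lemma is known. It is a case of the contraction property of barycenters in spaces of nonpositive curvature (see Sturm~\cite{Sturm}), and a version of it appears in~\cite{FW}.
For completeness, we prove it in Appendix~\ref{app:model}.

\begin{lemma}
\label{lem:average}
The average location is unique. If $\nu,\nu'$ are supported on vertices, and $S_e$ is either side of $e$, then
\[
d(\avg(\nu),\avg(\nu'))\le\sum_e|e|\,|\nu(S_e)-\nu'(S_e)|.
\]
In particular, taking $\nu'$ to be a point mass, $d(x,\avg(\nu))\le \E_{Y\sim\nu}\,d(x,Y)$ for every $x\in G$.
\end{lemma}

\begin{definition}
Given a profile, an edge is \emph{balanced} if each of its sides contains at least $n/3$ agents.
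The \emph{core} $K$ is the union of the balanced edges. If no edge is balanced, then $K=\{o\}$, where $o$ is the point such that every component of $G\setminus\{o\}$ contains fewer than $n/3$ agents.
The \emph{projection} $t_i$ of agent $i$ is the point of $K$ nearest to $x_i$, and her \emph{height} is $h_i=d(x_i,t_i)$.
\end{definition}

A \emph{tripod} is the union of three paths of positive length, called \emph{legs}, that meet only at a common endpoint, its \emph{center}.
The following lemma is also proved in Appendix~\ref{app:model}.

\begin{lemma}
\label{lem:core}
The core is well defined, and every component of $G\setminus K$ contains fewer than $n/3$ agents. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $K$ is a single point.
\item[(ii)] $K$ is a path of positive length, and at least $n/3$ agents project to each of its ends.
\item[(iii)] $K$ is a tripod, and exactly $n/3$ agents project to each of its three tips.
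\end{enumerate}
\end{lemma}

\section{A Randomized SP Mechanism on a Tree}
\label{sec:mechanism}

We begin with a calculation that motivates the mechanism.
Suppose that a fraction $q$ of the agents is located at $1$ and the rest at $0$.
Consider the lottery that gives probability $w$ to $1$ and $1-w$ to $0$, mixed equally with its average location $w$.
The expected cost per agent is
\[
q(1-q)+(w-q)^2+\tfrac12w(1-w),
\]
which is minimized at $w=2q-\frac12$.
Our mechanism makes this choice across every balanced edge simultaneously. Let $\delta_y$ denote the point mass at $y$.

\begin{mechanism}
\label{mech:core}
Given a profile, compute its core $K$ and the projections $t_i$, and define a lottery $\nu$ on $K$ as follows.
\begin{itemize}
\item If $K=\{o\}$, then $\nu=\delta_o$.
\item If $K$ is a path with ends $u_1,u_2$, then $\nu=\frac2n\sum_i\delta_{t_i}-\frac12\delta_{u_1}-\frac12\delta_{u_2}$.
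\item If $K$ is a tripod with center $o$ and tips $u_1,u_2,u_3$, then $\nu=\frac12\delta_o+\frac16(\delta_{u_1}+\delta_{u_2}+\delta_{u_3})$.
\end{itemize}
With probability $\frac12$, draw the facility from $\nu$. With probability $\frac12$, place it at $\avg(\nu)$.
\end{mechanism}

In the second case, each end has weight at least $\frac23-\frac12>0$, so $\nu$ is a probability distribution.
The three cases share a common description. Define the nondecreasing function
\[
\omega(q)=
\begin{cases}
0 & \text{if } q<\frac13,\\
2q-\frac12 & \text{if } \frac13\le q\le\frac23,\\
1 & \text{if } q>\frac23.
\end{cases}
\]

\begin{lemma}
\label{lem:sides}
If a side $S$ of an edge contains a fraction $q$ of the agents, then $\nu(S)=\omega(q)$.
\end{lemma}

\begin{proof}
If the edge is outside the core, then the side away from $K$ has $q<\frac13$ and probability $0$, and the other side has $q>\frac23$ and probability $1$.
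If the edge is in the core, then $q\in[\frac13,\frac23]$, and $x_i\in S$ if and only if $t_i\in S$.
For a path, $S$ contains exactly one end, so $\nu(S)=2q-\frac12$.
For a tripod, the pair $(q,\nu(S))$ is $(\frac13,\frac16)$ or $(\frac23,\frac56)$.
\end{proof}

\begin{theorem}
\label{thm:sp}
Mechanism~\ref{mech:core} is SP.
\end{theorem}

\begin{proof}
Let $\nu$ and $\nu'$ be the lotteries when agent $i$ reports $x_i$ and $x_i'$, respectively.
For each edge $e$, let $S_e$ be the side that does not contain $x_i$.
The misreport cannot decrease the number of reports in $S_e$, so Lemma~\ref{lem:sides} gives $\nu'(S_e)\ge\nu(S_e)$.
By~\eqref{eq:cut}, the expected distance from $x_i$ to the outcome of the lottery increases by exactly
$\sum_e|e|\,|\nu'(S_e)-\nu(S_e)|$.
By Lemma~\ref{lem:average}, the distance from $x_i$ to the average location decreases by at most the same amount.
The two components have equal probability, so the agent does not gain.
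\end{proof}

\section{SP Mechanisms on a Line}
\label{sec:line}

In this section we give the lower bound. It uses only profiles that lie within a single edge, so it applies to each tree individually.

\begin{theorem}
\label{thm:lower}
Let $n\ge2$ and let $G$ be a tree with at least one edge. Every randomized SP mechanism for $n$ agents on $G$ has approximation ratio at least $\alpha_n$ for the miniSOS objective.
\end{theorem}

We outline the argument here and give the full proof in Appendix~\ref{app:line}.
Place a fraction $p=\lfloor n/2\rfloor/n$ of the agents at one point and the others at a second point.
Measure the facility location in coordinates in which these points are $1$ and $0$, respectively.
Strategyproofness compares this profile with the profiles in which one group has moved toward the other.
After averaging over many positions and scales, the comparisons become two constraints on a single random variable $Z$, up to an arbitrarily small error:
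\[
\E|Z-s_1|\ge(1-s_1)\,\E|Z|,\qquad \E|Z-s_2|\ge s_2\,\E|Z-1|.
\]
For suitable $s_1,s_2\in(0,1)$, these constraints imply that $Z$ costs at least as much as the mixture with $w=2p-\frac12$ from Section~\ref{sec:mechanism}. That mixture has ratio $\alpha_n$.

\section{SP Mechanisms on a Tree}
\label{sec:tree}

We now turn to the upper bound, which is our main result.

\begin{theorem}
\label{thm:upper}
For every tree and every $n\ge2$, Mechanism~\ref{mech:core} has approximation ratio at most $\alpha_n$ for the miniSOS objective.
\end{theorem}

Throughout the analysis, we use the constants
\[
\eta=\begin{cases}0&\text{if $n$ is even,}\\ 1/(n^2-1)&\text{if $n$ is odd,}\end{cases}
\qquad \kappa=1-\eta,\qquad C=2+\kappa=2\alpha_n.
\]
They satisfy $\eta\le\frac18$, $\kappa\ge\frac78$ and $C\ge\frac{23}8$.
A reader who is interested only in the bound $\frac32$ may take $\eta=0$ for every $n$.

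A \emph{configuration} consists of a set $K$ and points $t_1,\dots,t_n\in K$ of one of the forms (i)--(iii) in Lemma~\ref{lem:core}, together with \emph{arbitrary} heights $h_i\ge0$.
We do not require that it arise from a profile.
A configuration determines a lottery $\nu$ by the formulas in Mechanism~\ref{mech:core}, and this lottery does not depend on the heights.
Let $Y\sim\nu$ and $m=\avg(\nu)$. Note that $m\in K$, since projecting onto $K$ does not increase the distance to any point of $K$.
For $y,z\in K$, define
\[
F(y)=\frac1n\sum_i\bigl(h_i+d(t_i,y)\bigr)^2,
\qquad
\Delta(z)=F(m)+\E F(Y)-C\,F(z).
\]
For the configuration of a profile $\bx$, we have $nF(y)=sc(y,\bx)$ for all $y\in K$.

The proof of Theorem~\ref{thm:upper} rests on four lemmas, which are proved in Appendix~\ref{app:tree}.
The first shows that we need only compete with points of the core. The reason is that a branch outside the core contains too few agents to compensate for the distance to all the others.

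\begin{lemma}
\label{lem:off-core}
Let $\bx$ be a profile, let $z\in G$, and let $\zeta$ be the point of the core nearest to $z$.
The heights in the configuration of $\bx$ can be changed so that the resulting configuration satisfies
\[
sc(m,\bx)+\E\,sc(Y,\bx)-C\,sc(z,\bx)\le n\,\Delta(\zeta).
\]
\end{lemma}

The next two lemmas deal with paths. We first move the agents so that positive heights occur at only three points. We then bound what those heights can contribute.

\begin{lemma}
\label{lem:sliding}
Suppose that $K$ is a path and $z\in K$. For every configuration on $K$, there is a configuration on $K$ in which $\Delta(z)$ is at least as large, and in which $h_i=0$ unless $t_i$ is $z$ or an end of $K$.
\end{lemma}

\begin{lemma}
\label{lem:path}
If $K$ is a path, then $\Delta(z)\le0$ for every configuration on $K$ and every $z\in K$.
\end{lemma}

Tripods occur only when $3$ divides $n$, and are handled by a direct calculation.

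\begin{lemma}
\label{lem:tripod}
If $K$ is a tripod, then $\Delta(z)\le0$ for every configuration on $K$ and every $z\in K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The expected social cost of the mechanism is $\frac12\bigl(sc(m,\bx)+\E\,sc(Y,\bx)\bigr)$, and $C=2\alpha_n$.
By Lemma~\ref{lem:off-core}, it is enough to show that $\Delta(\zeta)\le0$ for every configuration and every $\zeta\in K$.
If $K=\{o\}$, then $\Delta(o)=-\kappa F(o)\le0$.
The other two cases are Lemmas~\ref{lem:path} and~\ref{lem:tripod}.
\end{proof}

\appendix

\section{Missing proofs in Section~\ref{sec:model}}
\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Along a path parameterized by arc length $s$, the squared distance to a fixed point has the form $(|s-s_0|+h)^2$ with $h\ge0$. This function remains convex after $s^2$ is subtracted.
Hence, if $m$ minimizes $\E_\nu\, d(\cdot,Y)^2$, then
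\begin{equation}
\label{eq:variance}
\E_\nu\, d(y,Y)^2\ge\E_\nu\, d(m,Y)^2+d(m,y)^2\qquad\text{for all }y\in G.
\end{equation}
This proves uniqueness.

Let $m=\avg(\nu)$, $m'=\avg(\nu')$ and $\lambda=d(m,m')$, and put $\psi(y)=d(y,m)^2-d(y,m')^2$.
Applying~\eqref{eq:variance} to both distributions gives $\E_{\nu'}\psi-\E_\nu\psi\ge2\lambda^2$.
Suppose that $y$ is at distance $h$ from the path between $m$ and $m'$, and that its nearest point on this path is at distance $s\in[0,\lambda]$ from $m$. Then $\psi(y)=(2s-\lambda)(\lambda+2h)$.
So $\psi$ changes by at most $2\lambda|e|$ along each edge $e$.
Root the tree at a vertex, and write $\psi(y)$ as its value at the root plus the increments along the edges leading to $y$. This gives
\[
2\lambda^2\le\E_{\nu'}\psi-\E_\nu\psi\le2\lambda\sum_e|e|\,|\nu'(S_e)-\nu(S_e)|,
\]
which is the required inequality. The last statement follows from~\eqref{eq:cut}.
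\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Suppose first that no edge is balanced. Direct each edge toward the side that contains more than $2n/3$ agents.
Some vertex $o$ has no outgoing edge, and each component of $G\setminus\{o\}$ then contains fewer than $n/3$ agents.
No second point has this property, since otherwise an edge between the two points would have fewer than $n/3$ agents on both sides.

Now suppose that there is a balanced edge.
An edge between two balanced edges is balanced, because each of its sides contains a side of one of them. So $K$ is a subtree.
If $e$ is outside $K$, then the side of $e$ containing $K$ contains a side of a balanced edge, and hence at least $n/3$ agents.
Since $e$ is not balanced, its other side contains fewer than $n/3$ agents. This proves the statement about $G\setminus K$.

Finally, consider the edge of $K$ at a leaf $u$ of $K$. Its side containing $u$ has at least $n/3$ agents, all of whom project to $u$.
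Thus $K$ has at most three leaves, and if it has three, exactly $n/3$ agents project to each.
\end{proof}

\section{Missing proofs in Section~\ref{sec:line}}
\label{app:line}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be an SP mechanism with finite approximation ratio $\alpha$.
Rescale $G$ and identify one edge with $[0,1]$.
Represent a point $y$ on the side of $0$ by the real number $-d(y,0)$, and a point $y$ on the side of $1$ by $1+d(y,1)$.
This preserves all distances to points of $[0,1]$. We use only reports in $[0,1]$, so we may regard the facility location as a real number.

Put
\[
k=\lfloor n/2\rfloor,\qquad p=\frac kn,\qquad w=2p-\frac12,\qquad s_1=\frac w2,\qquad s_2=\frac{1+w}2.
\]
Then $p\in[\frac13,\frac12]$, and $w,s_1,s_2$ are rational numbers in $(0,1)$.
For $0\le a<a+\ell\le1$, consider the profile with the first $n-k$ agents at $a$ and the last $k$ agents at $a+\ell$.
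Write the random facility location as $a+\ell Z_{a,\ell}$.
The expected social cost is $n\ell^2\bigl(p(1-p)+\E(Z_{a,\ell}-p)^2\bigr)$, and the optimum is $n\ell^2p(1-p)$. Therefore
\begin{equation}
\label{eq:ratio}
\E(Z_{a,\ell}-p)^2\le(\alpha-1)\,p(1-p).
\end{equation}
In particular, $\E|Z_{a,\ell}|$ and $\E|Z_{a,\ell}-1|$ are bounded by a constant $\Lambda$ that does not depend on $a$ or $\ell$.

\paragraph{Step 1: incentive constraints.}
As observed in~\cite{FW}, agents who share a location cannot gain by a joint misreport.
Indeed, if they change their reports one at a time, no change decreases the expected distance from that location to the facility.
Apply this to the first group, located at $a+s_1\ell$ and reporting $a$, while the second group is at $a+\ell$.
Then apply it to the second group, located at $a+s_2\ell$ and reporting $a+\ell$, while the first group is at $a$. We obtain
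\begin{equation}
\label{eq:incentives}
\begin{aligned}
\E|Z_{a,\ell}-s_1|&\ge(1-s_1)\,\E|Z_{a+s_1\ell,\,(1-s_1)\ell}|,\\
\E|Z_{a,\ell}-s_2|&\ge s_2\,\E|Z_{a,\,s_2\ell}-1|.
\end{aligned}
\end{equation}

\paragraph{Step 2: averaging.}
Fix an integer $L\ge2$, and let $\ell_{ij}=(1-s_1)^is_2^{\,j}/L$.
Choose a positive even integer $J$ such that $Js_1\ell_{ij}$ is an integer for all $0\le i,j<L$. Let
\[
\mathcal I=\Bigl\{0,\tfrac1J,\dots,\tfrac12-\tfrac1J\Bigr\}\times\{0,\dots,L-1\}^2.
\]
Let $Z$ be distributed as $Z_{a,\ell_{ij}}$ for a uniformly random $(a,i,j)\in\mathcal I$.
The right-hand sides of~\eqref{eq:incentives} correspond to the maps
\[
(a,i,j)\mapsto(a+s_1\ell_{ij},\,i+1,\,j)\qquad\text{and}\qquad(a,i,j)\mapsto(a,\,i,\,j+1).
\]
Each map is injective, and sends all but at most a $2/L$ fraction of $\mathcal I$ into $\mathcal I$.
Averaging~\eqref{eq:incentives} therefore gives, with $\varepsilon=2\Lambda/L$ and $\bar z=\E Z$,
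\begin{align*}
\E|Z-s_1|&\ge(1-s_1)\,\E|Z|-\varepsilon\ge(1-s_1)\bar z-\varepsilon,\\
\E|Z-s_2|&\ge s_2\,\E|Z-1|-\varepsilon\ge s_2(1-\bar z)-\varepsilon.
\end{align*}
Write $x_+=\max(x,0)$. Since $2x_+=|x|+x$, it follows that
\begin{equation}
\label{eq:tails}
2\,\E(s_1-Z)_+\ge s_1(1-\bar z)-\varepsilon,\qquad 2\,\E(Z-s_2)_+\ge(1-s_2)\bar z-\varepsilon.
\end{equation}

\paragraph{Step 3: the second moment.}
For every real $y$,
\[
(y-w)^2\ge2w(s_1-y)_++2(1-w)(y-s_2)_+.
\]
Indeed, at most one term on the right is nonzero, and the two cases reduce to $y^2\ge0$ and $(y-1)^2\ge0$.
By~\eqref{eq:tails},
\[
\E(Z-w)^2\ge\tfrac12w^2(1-\bar z)+\tfrac12(1-w)^2\bar z-\varepsilon.
\]
Since $2(w-p)=w-\frac12$, we have $\E(Z-p)^2=\E(Z-w)^2+(w-\frac12)(\bar z-w)+(w-p)^2$.
When these are combined, the terms in $\bar z$ cancel. With $u=\frac12-p$, we get
\[
\E(Z-p)^2\ge\tfrac12w(1-w)+(w-p)^2-\varepsilon=\tfrac18-u^2-\varepsilon.
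\]
The bound~\eqref{eq:ratio} also holds for the mixture $Z$. Letting $L\to\infty$, we conclude that
\[
\alpha\ge1+\frac{\frac18-u^2}{\frac14-u^2}.
\]
Here $u=0$ for even $n$ and $u=\frac1{2n}$ for odd $n$. In both cases the right-hand side equals $\alpha_n$.
\end{proof}

\section{Missing proofs in Section~\ref{sec:tree}}
\label{app:tree}

For a configuration and a point $t\in K$, let
\[
D(t)=d(t,m)+\E\,d(t,Y).
\]
The contribution of agent $i$ to $n\Delta(z)$ equals her contribution at height zero plus
\begin{equation}
\label{eq:height}
2h_i\bigl(D(t_i)-C\,d(t_i,z)\bigr)-\kappa h_i^2
\ \le\ \frac1\kappa\bigl(D(t_i)-C\,d(t_i,z)\bigr)_+^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:off-core}]
Let $s=d(z,\zeta)$. If $s=0$, no change is needed, so assume that $s>0$.
Let $I$ be the set of agents in the component of $G\setminus K$ that contains $z$, and let $\beta=|I|/n$.
By Lemma~\ref{lem:core}, $\beta\le\frac{n-1}{3n}$.
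The inequality $\frac{n-1}{3n}\le\frac\kappa C$ is equivalent to $(2n+1)\eta\le3$, which holds. Hence
\begin{equation}
\label{eq:beta}
\beta\le\kappa/C.
\end{equation}

Let $S=D(\zeta)$. Give every agent in $I$ the new height $S/\kappa$, and keep the other heights.
We compare each agent's contribution to $sc(m,\bx)+\E\,sc(Y,\bx)-C\,sc(z,\bx)$ with her contribution to the new $n\Delta(\zeta)$.

If $i\in I$, then $t_i=\zeta$ and $d(x_i,z)\ge|h_i-s|$.
Apart from the term $d(\zeta,m)^2+\E\,d(\zeta,Y)^2$, which is common to both contributions, the former is at most
\[
2h_i^2+2h_iS-C(h_i-s)^2\le\frac{(S+Cs)^2}{\kappa}-Cs^2=\frac{S^2}\kappa+\frac{2CSs}\kappa+\frac{2Cs^2}\kappa,
\]
and the latter is $S^2/\kappa$.

If $i\notin I$, then $d(x_i,z)=h_i+d(t_i,\zeta)+s$. So the former contribution is smaller than the latter by at least $2Cs\,d(t_i,\zeta)+Cs^2$.

Let $\bar d=\frac1n\sum_id(t_i,\zeta)$, and note that the agents of $I$ add nothing to this sum. Summing over all agents gives
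\[
\frac{sc(m,\bx)+\E\,sc(Y,\bx)-C\,sc(z,\bx)}n-\Delta(\zeta)
\le2Cs\Bigl(\frac{\beta S}\kappa-\bar d\Bigr)+Cs^2\Bigl(\frac{2\beta}\kappa-(1-\beta)\Bigr).
\]
The coefficient of $s^2$ is nonpositive by~\eqref{eq:beta}.
To bound the coefficient of $s$, let $q_e$ be the fraction of agents on the side of a core edge $e$ that is away from $\zeta$.
Since $q_e\le\frac23$, we have $\omega(q_e)\le\frac54q_e$.
By Lemma~\ref{lem:average}, Lemma~\ref{lem:sides} and~\eqref{eq:cut},
\[
S\le2\,\E\,d(\zeta,Y)=2\sum_{e\subseteq K}|e|\,\omega(q_e)\le\frac52\sum_{e\subseteq K}|e|\,q_e=\frac52\,\bar d.
\]
Thus $\beta S/\kappa\le S/C\le\bar d$, and the lemma follows.
\end{proof}

For the next two proofs, rescale the path so that $K=[-1,1]$.
Let $\tbar$ and $v$ be the mean and the variance of the uniform distribution on $t_1,\dots,t_n$.
At least a third of the agents are at each end, so $|\tbar|\le\frac13$. By the definition of $\nu$,
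\begin{equation}
\label{eq:moments}
m=\E Y=2\tbar,\qquad \E Y^2=2(v+\tbar^{\,2})-1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sliding}]
Suppose that $h_i>0$ and $t_i\notin\{-1,z,1\}$. By symmetry, assume that $t_i>z$, and let $R=h_i+t_i-z$.
Replace $(t_i,h_i)$ by $(\tau,R-\tau+z)$, where $\tau$ ranges over $[z,\min(1,z+R)]$.
This gives a configuration for every such $\tau$, and $F(z)$ does not depend on $\tau$.

The point $m$ is affine in $\tau$, and $\nu$ is the sum of $\frac2n\delta_\tau$ and a fixed nonnegative measure.
Therefore $F(m)+\E F(Y)$ is a fixed nonnegative combination of terms $(h_j+|t_j-y|)^2$, in which $h_j\ge0$, $t_j$ and $y$ are affine in $\tau$.
Each term is the square of a nonnegative convex function, and is thus convex.
So $\Delta(z)$ is maximized at an endpoint of the range of $\tau$, where $t_i=z$, $t_i=1$ or $h_i=0$.
Applying this to each agent in turn proves the lemma.
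\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
By Lemma~\ref{lem:sliding}, we may assume that $h_i=0$ unless $t_i\in\{-1,z,1\}$.
By reflection, we may also assume that $m\le z$. Put
\[
A=1+z,\qquad B=1-z,\qquad M=z-m\ge0.
\]
Since $m\ge-\frac23$, we have $A>0$.

\paragraph{Step 1: a general bound.}
If all the heights are zero, then $F(y)=v+(y-\tbar)^2$. In that case~\eqref{eq:moments} gives $F(m)+\E F(Y)=4v-1$, and so
\begin{equation}
\label{eq:flat}
\Delta(z)=(1+\eta)v-1-C(z-\tbar)^2.
\end{equation}
We add the contributions of the heights using~\eqref{eq:height}. At the two ends,
\[
D(-1)-CA=2(A-M)-CA\le0,\qquad D(1)-CB=2(B+M)-CB=2M-\kappa B.
\]
Let $I=\{i:t_i=z\}$ if $z<1$, and let $I=\emptyset$ if $z=1$. Define
\[
\rho=\frac{|I|}n,\qquad q=\frac1n\sum_{i\notin I}\frac{1-t_i}2,\qquad p=\frac1n\sum_{i\notin I}\frac{1+t_i}2.
\]
Then $q+\rho+p=1$ and $p,q\ge\frac13$, and the fraction of agents with $t_i=1$ is at most $p$. Hence, for the actual heights,
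\begin{equation}
\label{eq:general}
\Delta(z)\le(1+\eta)v-1-C(z-\tbar)^2+\frac\rho\kappa D(z)^2+\frac p\kappa(2M-\kappa B)_+^2.
\end{equation}

\paragraph{Step 2: the case $\rho=0$.}
We first claim that $(1+\eta)v\le1$. This is clear for even $n$.
The variance is convex in each $t_i$, so it is maximized when every $t_i$ is $\pm1$.
For odd $n$ we then have $|\tbar|\ge1/n$, and $v\le1-1/n^2=1/(1+\eta)$.

It remains to show that $\frac p\kappa(2M-\kappa B)_+^2\le C\xi^2$, where $\xi=z-\tbar$ and $p=(1+\tbar)/2$.
We may assume that $2M-\kappa B>0$. We have
\[
2M-\kappa B=C\xi-\bigl(\kappa+(2-\kappa)\tbar\bigr),
\qquad
\kappa+(2-\kappa)\tbar\ge\tfrac78-\tfrac38>0.
\]
So $\xi>0$, and for fixed $\tbar$ the ratio $(2M-\kappa B)/\xi$ increases with $\xi$.
Since $\xi\le1-\tbar$, this ratio is at most $2(1-2\tbar)/(1-\tbar)$. Therefore
\[
\frac p\kappa(2M-\kappa B)^2\le\frac{2(1+\tbar)(1-2\tbar)^2}{\kappa(1-\tbar)^2}\,\xi^2\le\frac5{2\kappa}\,\xi^2\le\frac{20}7\,\xi^2\le C\xi^2.
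\]
The second inequality holds because
$5(1-\tbar)^2-4(1+\tbar)(1-2\tbar)^2=1+2\tbar+5\tbar^{\,2}-16\tbar^{\,3}$, which is positive for $|\tbar|\le\frac13$.

\paragraph{Step 3: reduction to three points when $\rho>0$.}
From now on, $\frac1n\le\rho\le\frac13$. Consequently,
\begin{equation}
\label{eq:eta}
\eta\le\frac{\rho^2}{1-\rho^2}\le\frac98\rho^2.
\end{equation}
Let $a=2q-\frac12$ and $b=2p-\frac12$. Then $a,b\in[\frac16,\frac56]$ and $a+b=1-2\rho$.

Replace each $t_i$ with $i\notin I$ by the distribution on $\{-1,1\}$ that has mean $t_i$.
The agents now have masses $q,\rho,p$ at $-1,z,1$, and the lottery has masses $a,2\rho,b$ at these points.
The replacement preserves means, and does not decrease the expectation of any convex function. Hence
\[
M=aA-bB,\qquad D(z)\le M+aA+bB=2aA,\qquad v\le v^*:=1-\rho AB-\tbar^{\,2}.
\]
The derivation of~\eqref{eq:flat} applies to this three-point distribution.
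Evaluating the same quantity $F(m)+\E F(Y)-CF(z)$ directly, with $z$ as the origin, gives the identity
\begin{equation}
\label{eq:identity}
(1+\eta)v^*-1-C(z-\tbar)^2=M^2+(a-\kappa q)A^2+(b-\kappa p)B^2-4M(qA-pB).
\end{equation}
By~\eqref{eq:general}, we have $\Delta(z)\le H(A,B)$, where $M=aA-bB$ and
\[
H(A,B)=M^2+(a-\kappa q)A^2+(b-\kappa p)B^2-4M(qA-pB)+\frac{4\rho a^2A^2}\kappa+\frac p\kappa(2M-\kappa B)_+^2.
\]
For fixed $p,q,\rho$, the function $H$ is homogeneous of degree two.
We show that $H(A,B)\le0$ for all $A>0$ and $B\ge0$ with $M\ge0$.

\paragraph{Step 4: the region $2M\le\kappa B$.}
By homogeneity, assume that $A+B=2$, and set $z=A-1$. The three-point distribution has mean $\tbar=(z-M)/2$, and~\eqref{eq:identity} applies.
Let $\sigma=1-2\rho$, so that $2a=\sigma B+M$. Put
\[
W=\tbar^{\,2}+C(z-\tbar)^2=\frac{(z-M)^2}4+\frac{C(z+M)^2}4\ge\frac{31}{32}(z^2+M^2)+\frac{15}{16}zM.
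\]
Since $\eta v^*\le\eta$,
\[
H\le\eta-\rho AB-W+\frac\rho\kappa(\sigma AB+AM)^2.
\]
Because $\sigma+2\rho=1$ and $AB=1-z^2\le1$, convexity of the square gives
\[
(\sigma AB+AM)^2\le\sigma(AB)^2+\frac{(AM)^2}{2\rho}\le\sigma AB+\frac{(AM)^2}{2\rho}.
\]
By~\eqref{eq:eta}, we have $1-\sigma/\kappa\ge2\rho-\eta\ge\frac98\rho$, and hence $\rho(1-\sigma/\kappa)\ge\eta$. It follows that
\[
H\le\eta(1-AB)+\frac{(AM)^2}{2\kappa}-W\le\frac18z^2+\frac47(AM)^2-W.
\]
If $z\ge0$, then $M\le B/2\le\frac12$, so $AM\le M+z/2$. Thus
\[
\tfrac18z^2+\tfrac47(AM)^2\le\tfrac{15}{56}z^2+\tfrac47zM+\tfrac47M^2\le W.
\]
If $z<0$, then $AM\le M$, and
\[
H\le-\tfrac{27}{32}z^2-\tfrac{89}{224}M^2+\tfrac{15}{16}|z|M\le0,
\]
since $4\cdot\frac{27}{32}\cdot\frac{89}{224}>1>(\frac{15}{16})^2$.

\paragraph{Step 5: the region $2M\ge\kappa B$.}
For fixed $A$, this region is an interval $0\le B\le B_0$, and $2M=\kappa B$ at $B=B_0$. On this interval,
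\[
H=M^2+(a-\kappa q)A^2+bB^2-4qAM+\frac{4\rho a^2A^2}\kappa+\frac{4pM^2}\kappa.
\]
This is convex in $B$, because $M$ is affine in $B$. By Step~4, $H\le0$ at $B=B_0$.
At $B=0$ we have $M=aA$. Using $4q=2a+1$ and $4(\rho+p)=3-2a$, we get
\begin{align*}
\frac H{A^2}&=-a^2-\frac{\kappa(2a+1)}4+\frac{a^2(3-2a)}\kappa\\
&=2a^2(1-a)-\frac{2a+1}4+\frac{\eta(2a+1)}4+\frac\eta\kappa\,a^2(3-2a).
\end{align*}
For $a\in[0,1]$, we have $2a^2(1-a)\le a/2$ and $a^2(3-2a)\le1$. Hence
\[
\frac H{A^2}\le-\frac14+\frac3{32}+\frac17<0.
\]
So $H\le0$ on the whole interval, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tripod}]
Let $o$ be the center, and let $\ell_1,\ell_2,\ell_3$ be the lengths of the legs.
The \emph{depth} of a point of $K$ is its distance from $o$.
Let $R_j\ge\ell_j$ be the mean of $\ell_j+h_i$ over the $n/3$ agents who project to tip $j$. Put
\[
R=R_1+R_2+R_3,\qquad Q=R_1^2+R_2^2+R_3^2,\qquad \phi_j(s)=3s^2+2s(R-2R_j).
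\]
For a point $y$ at depth $s$ on leg $j$, write $\phi(y)=\phi_j(s)$.
Then $3F(y)=Q+\phi(y)+V$, where $V\ge0$ is the sum of the variances of the heights in the three groups.
Since $Q+\phi(z)\ge0$ and $C\ge\frac{23}8$, it suffices to prove that
\begin{equation}
\label{eq:tripod}
\phi(m)+\frac16\sum_j\phi_j(\ell_j)-\frac{23}8\phi(z)\le\frac78Q.
\end{equation}
We may assume that $z$ minimizes $\phi$ on $K$.

To locate $m$, let $\{i,j,k\}=\{1,2,3\}$. At depth $s$ on leg $k$, the expected squared distance to $Y$ is a constant plus $s^2-\frac13s(\ell_k-\ell_i-\ell_j)$.
Hence, if some leg $k$ is longer than the other two together, then $m$ is on that leg at depth $(\ell_k-\ell_i-\ell_j)/6$. Otherwise, $m=o$.

\paragraph{Case 1: $2R_j\le R$ for every $j$.}
Then $\phi\ge0$, so $\phi(z)=\phi(o)=0$.
By convexity, $\phi_j(s)\le\gamma_js$ for $0\le s\le R_j$, where $\gamma_j=2R-R_j$.
If $m=o$, then the left-hand side of~\eqref{eq:tripod} is at most
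\[
\frac16\sum_j\gamma_jR_j=\frac{2R^2-Q}6\le\frac56Q.
\]
If $m$ is at positive depth on leg $k$, then the left-hand side is at most
\[
\frac16\Bigl((\ell_k-\ell_i-\ell_j)\gamma_k+\ell_i\gamma_i+\ell_j\gamma_j+\ell_k\gamma_k\Bigr)
=\frac16\Bigl(2\ell_k\gamma_k+\ell_i(R_k-R_i)+\ell_j(R_k-R_j)\Bigr).
\]
Here $2\ell_k\gamma_k\le2R_k^2+4R_k(R_i+R_j)\le4Q$, and each of the other two terms is at most $R_k^2/4$.
The total is thus at most $\frac34Q$. In both situations,~\eqref{eq:tripod} holds.

\paragraph{Case 2: $R_1>R_2+R_3$, after relabeling.}
Put $r=R_2+R_3$, $g=R_1-r>0$ and $\ell=\ell_1\le g+r$. Then
\[
\phi_1(s)=3s^2-2gs,\qquad\phi_2(s)=3s^2+2s(g+2R_3),\qquad\phi_3(s)=3s^2+2s(g+2R_2).
\]
So $z$ is on leg $1$, at depth $\min(\ell,g/3)$.
Let $P=R_2^2+R_3^2\ge r^2/2$. Then $Q=(g+r)^2+P$, and
\[
\phi_2(\ell_2)+\phi_3(\ell_3)\le\phi_2(R_2)+\phi_3(R_3)=4r^2-P+2gr.
\]
Therefore
\begin{equation}
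\label{eq:budget}
\frac78Q-\frac{\phi_2(\ell_2)+\phi_3(\ell_3)}6\ge\frac78g^2+\frac{17}{12}gr+\frac{35}{48}r^2.
\end{equation}

We next claim that
\begin{equation}
\label{eq:claim}
\phi(m)+\frac16\phi_1(\ell)\le\frac7{12}\max(\ell,r)^2-\frac23g\ell+\frac13gr.
\end{equation}
Note that $\frac16\phi_1(\ell)=\frac12\ell^2-\frac13g\ell$.
If $\ell\ge\ell_2+\ell_3$, then $m$ is on leg $1$ at a depth between $(\ell-r)/6$ and $\ell/6$.
So $\phi(m)\le\frac1{12}\ell^2+\frac13g(r-\ell)$, and~\eqref{eq:claim} follows.
Otherwise $\ell<r$, and either $m=o$ or, by symmetry, $m$ is on leg $2$ at depth at most $(R_2-\ell)/6$.
Since $(R_2-\ell)R_3\le\frac14(r-\ell)^2$, in either case
\[
\phi(m)\le\tfrac1{12}(r-\ell)^2+\tfrac13g(r-\ell)+\tfrac16(r-\ell)^2.
\]
Now~\eqref{eq:claim} follows from $\frac14(r-\ell)^2+\frac12\ell^2\le\frac12r^2$.

By~\eqref{eq:budget} and~\eqref{eq:claim}, it suffices to show that for all $\ell\in[0,g+r]$,
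\[
T(\ell):=\frac7{12}\max(\ell,r)^2-\frac23g\ell-\frac{23}8\phi_1\bigl(\min(\ell,g/3)\bigr)
\ \le\ \frac78g^2+\frac12gr+\frac7{12}r^2.
\]
For $\ell\le g/3$, we use $\max(\ell,r)^2\le\ell^2+r^2$ to obtain
\[
T(\ell)\le\frac7{12}r^2-\frac{193}{24}\ell^2+\frac{61}{12}g\ell
\le\frac7{12}r^2-8\ell^2+\frac{21}4g\ell
\le\frac7{12}r^2+\frac{441}{512}g^2.
\]
This is enough, since $\frac{441}{512}<\frac78$.
On $[g/3,g+r]$, the function $T$ is convex. We have just bounded it at the left endpoint, and at the right endpoint
\[
T(g+r)=\frac7{12}(g+r)^2-\frac23g(g+r)+\frac{23}{24}g^2=\frac78g^2+\frac12gr+\frac7{12}r^2.
\]
This proves~\eqref{eq:tripod}, and with it the lemma.
\end{proof}

\end{document}
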